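\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\XX{\mathbb{X}}
\newcommand\Ab{\mathcal{A}}
\newcommand\Her{\mathcal{H}}
\newcommand\Clu{\mathcal{C}}
\newcommand\Tri{\mathcal{T}}
\newcommand\MM{\mathcal{M}}
\newcommand\UU{\mathcal{U}}
\newcommand\TS{\mathcal{S}}
\newcommand\Der{\operatorname{D^b}}
\newcommand\md{\operatorname{mod}}
\newcommand\coh{\operatorname{coh}}
\newcommand\dual{\operatorname{D}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\add{\operatorname{add}}
\newcommand\cone{\operatorname{cone}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Groth{\operatorname{K_0}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\Imag{\operatorname{Im}}
\newcommand\Coker{\operatorname{Coker}}
\newcommand\ph{\varphi}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
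\newtheorem{Theorem}[Lemma]{Theorem}
\numberwithin{equation}{section}

\begin{document}
\parindent=0pt\parskip=4pt

\begin{abstract}
  Over an algebraically closed field of characteristic different from
  two, the cluster category of a canonical algebra, or of a connected
  representation-infinite hereditary algebra, has only one triangulated
  structure up to a scalar. The same holds for the higher cluster
  categories. No enhancement is assumed. It follows that, in Calabi-Yau
  dimension at least three and outside Dynkin type, the recognition
  theorem of Keller and Reiten holds for arbitrary triangulated
  categories.
\end{abstract}

\title[Triangulated structures of a cluster category]{The triangulated
  structures of a cluster category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field, $A$ a finite dimensional
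hereditary or canonical $k$-algebra, and $m\geq1$. The orbit category
$$
\Clu=\Clu_m(A)=\Der(\md A)/(\tau^{-1}[m])^\ZZ
$$
inherits a suspension $\Sigma$ from the derived category. For $m=1$ it
is the cluster category of Buan, Marsh, Reineke, Reiten and
Todorov~\cite{BMRRT}. By a \emph{triangulated structure} on $\Clu$ we
mean a class of triangles which satisfies Verdier's axioms for this
suspension. It is \emph{admissible} if it contains the images of all
exact triangles of $\Der(\md A)$. Keller~\cite{Keller} constructed an
admissible structure $\TS_1$ by means of dg categories. Multiplying the
third morphism of each of its triangles by a fixed $\lambda\in k^\times$
gives a triangulated structure $\TS_\lambda$, which is triangle
equivalent to $\TS_1$.

In general a morphism of $\Clu$ does not come from the derived category,
so admissibility does not prescribe the triangle built on it. Barot,
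Kussin and Lenzing~\cite{BKL} suspected that there may be several
admissible structures, and they studied the Grothendieck group for an
arbitrary one. In Section~\ref{sec:unique} we determine all triangulated
structures, admissible or not.

\begin{Theorem}\label{thm:unique}
  Let $A$ be a canonical algebra or a connected
  representation-infinite hereditary algebra. Assume that one of the
  following conditions holds:
  \begin{itemize}
  \item[(i)] the characteristic of $k$ is not two,
  \item[(ii)] $A$ is wild hereditary,
  \item[(iii)] $m$ is even.
  \end{itemize}
  Then each triangulated structure on $\Clu_m(A)$ equals $\TS_\lambda$
  for a unique $\lambda\in k^\times$, and $\TS_1$ is the only admissible
  one.
\end{Theorem}

The known uniqueness results for cluster categories concern
\emph{algebraic} triangulated categories, that is, stable categories of
Frobenius categories. The basic one is the recognition theorem of Keller
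and Reiten~\cite{KR}, which was extended by Hanihara~\cite{Hanihara}.
There the enhancement is the source of the exact functor. In
Section~\ref{sec:recognition} we use Theorem~\ref{thm:unique} in its
place, and obtain \cite[Theorem~4.2]{KR} outside Dynkin type without
the algebraicity hypothesis.

\begin{Theorem}\label{thm:recognition}
  Let $m\geq2$, and let $\Tri$ be a Hom-finite $k$-linear triangulated
  category with split idempotents which is $(m+1)$-Calabi-Yau. Let $T$
  be an $(m+1)$-cluster tilting object with $\Tri(T,\Sigma^{-i}T)=0$
  for $1\leq i\leq m-1$. Suppose that $A=\End(T)$ is connected,
  hereditary and representation-infinite, and that one of the conditions
  {\rm(i)--(iii)} holds. Then $\Tri$ is triangle equivalent to
  $\Clu_m(A)$. In particular, $\Tri$ is algebraic.
\end{Theorem}

Triangulated categories need not be algebraic~\cite{MSS}, even if they
are Hom-finite over $k$, see \cite{DM,HL}. Heller~\cite{Heller}
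parametrized the classes of triangles which satisfy the axioms other than
the octahedral one, and Balmer~\cite{Balmer} considered twists by central
units, of which the $\TS_\lambda$ are examples. The octahedral axiom is
independent of the others~\cite{TR4}. The work closest to ours in method
is that of He and Le~\cite{HL}. They characterize those of Heller's
structures which satisfy this axiom, and they use Serre traces to rule
out certain one-parameter families on preprojective algebras. We also
test the axiom against a Serre trace, although we do not use their
results. We attach to two triangulated structures a trace function on
periodic complexes over a hereditary category, and then show that it
vanishes identically.

The first step of the proof already removes the restriction on the
weights in \cite[Theorem~1.2]{BKL}, in every characteristic. For
computations of such groups by cluster tilting theory we refer to
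Palu~\cite{Palu} and Fedele~\cite{Fedele}.

\begin{Proposition}\label{prop:groth}
  Let $A$ be canonical or connected representation-infinite hereditary,
  with Coxeter transformation $\Phi$. For every triangulated structure
  on $\Clu_1(A)$ the Grothendieck group is $\Coker(1+\Phi)$.
\end{Proposition}

Our method needs a hereditary heart which is stable under $\tau$, so it
does not apply in Dynkin type. We also do not know whether
Theorem~\ref{thm:recognition} holds for $m=1$. In that case
Theorem~\ref{thm:unique} reduces the question to recognizing the
underlying linear category with its suspension.

\section{Notations and definitions}\label{sec:def}

\subsection*{Hereditary categories}
Let $H$ be a connected representation-infinite hereditary algebra. We
write $\Her(H)$ for the additive closure in $\Der(\md H)$ of the regular
modules and the \emph{transjective} objects $\tau^nP$, where $P$ is
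projective and $n\in\ZZ$. If $A$ is wild hereditary we put
$\Her=\Her(A)$. If $A$ is canonical or tame hereditary we put
$\Her=\coh\XX$, where $\XX$ is the associated weighted projective line.
In each case $\Her$ is a hereditary abelian category with finite
dimensional Hom and Ext spaces, $\Der(\Her)\simeq\Der(\md A)$, and
$\tau$ is an autoequivalence of $\Her$, see \cite{GL,Lenzing}. We may
assume that $\tau$ is an automorphism.

The centre of $\Her$ is $k$. Indeed, the line bundles, respectively the
indecomposable transjective objects, have endomorphism ring $k$, are
connected by non-zero morphisms, and generate $\Her$.

Let $\Ab$ be the product of $m$ copies of $\Her$, with the automorphism
$$
\sigma(Y^0,\ldots,Y^{m-1})=(\tau Y^{m-1},Y^0,\ldots,Y^{m-2}).
$$
Thus $\sigma^m=\tau$. Pushouts and pullbacks of extension classes are
written as products. Since $\Ext^2=0$, a class in $\Ext^1(U,V)$ extends
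along every monomorphism $U\to U'$ and lifts along every epimorphism
$V'\to V$. We use this without further mention.

\subsection*{Serre duality}
There are linear forms $\tr:\Ext^1(U,\tau U)\to k$ such that
$(f,e)\mapsto\tr(fe)$ is a perfect pairing between $\Hom(V,\tau U)$ and
$\Ext^1(U,V)$, and
\begin{equation}\label{eq:cyclic}
  \tr(eg)=\tr(\tau(g)e)\quad\text{for }g:U\to V,\ e\in\Ext^1(V,\tau U).
\end{equation}
On $\Her$ such a family is unique up to a scalar, hence $\tr\circ\tau$
is a multiple of $\tr$. Weighting the $m$ factors of $\Ab$ suitably, we
get $\tr\circ\sigma=\gamma\tr$ on $\Ab$ for some $\gamma\in k^\times$.
We put
$$
\kappa=-\gamma^{-1},\qquad s=3m+2 .
$$
The value of $\kappa$ matters only for $\Her=\coh\XX$, where we can take
$\gamma=1$ and $\kappa=-1$. To see this, let $x$ be one of the standard
generators of the coordinate algebra and $\vec x$ its degree. For a line
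bundle $L$ each class in $\Ext^1(L,\tau L)$ has the form $ex$ with
$e\in\Ext^1(L(\vec x),\tau L)$, and $(ex)(\vec x)=xe$. By
\eqref{eq:cyclic} the twist by $\vec x$ preserves $\tr$. The functor
$\tau$ is a product of such twists and their inverses.

\subsection*{The cluster category}
We regard $Y\in\Ab$ as the object $\bigoplus_jY^j[j]$ of $\Clu$. Up to
isomorphism these are all objects, and $\Sigma$ acts on $\Ab$ as
$\sigma$. An exact sequence $0\to U\to V\to W\to0$ in $\Ab$ gives an
exact triangle in the derived category, hence a connecting morphism
$W\to\sigma U$ in $\Clu$. In this way
$$
\Clu(X,Y)=\Hom_\Ab(X,Y)\oplus\Ext^1_\Ab(X,\sigma^{-1}Y),
$$
with composition $(g,e')(f,e)=(gf,\,e'f+\sigma^{-1}(g)e)$.

The connecting morphism $(0,e)$ is the only morphism which completes the
sequence to a triangle of $\TS_1$. For any other differs from it by an
automorphism $(1,u)$ of $W$, and $(0,e)(1,u)=(0,e)$. The suspension of a
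triangle becomes a triangle when the sign of its third morphism is
changed. Therefore
$$
\Sigma(f,e)=(\sigma f,-\sigma e).
$$

\subsection*{Periodic complexes}
A \emph{periodic object} is a family $X=(X_i)_{i\in\ZZ}$ in $\Ab$ with
$X_{i+3}=\sigma X_i$. A \emph{complex} will always be a periodic object
with a differential $d_i:X_i\to X_{i+1}$ such that $d_{i+3}=\sigma d_i$.
Chain maps and homotopies are periodic in the same sense. Cones are
formed as usual, and $X[1]$ has terms $X_{i+1}$ and differential $-d$.

A \emph{twisted map} $b:X\to Y$ is a family
$$
b_i:X_i\to Y_{i+s}\quad\text{with}\quad b_{i+3}=\kappa\,\sigma b_i .
$$
It is a \emph{twisted chain map} if $db=bd$. Borrowing a term from
geometry, we call a periodic object with a twisted endomorphism $\ph$ a
\emph{Higgs object}, and a complex with a twisted chain endomorphism
$\ph$ a \emph{Higgs complex}. Their morphisms are required to commute
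with $\ph$. On shifts and cones $\ph$ acts diagonally and without signs.
For a Higgs object $M$ we define the Higgs complex $F(M)$ by
$$
F(M)_i=M_i\oplus M_{i-1},\qquad d(x,y)=(0,x).
$$
If $X$ is a Higgs complex, each morphism $p:M\to X$ of Higgs objects
gives a morphism $F(M)\to X$, $(x,y)\mapsto px+dpy$.

Let $X$ be an acyclic complex. We write $N_i=\Ker d_i$ for its cycles,
and $\xi_i\in\Ext^1(N_i,N_{i-1})$ for the class of
$$
0\to N_{i-1}\xrightarrow{\ \iota\ }X_{i-1}\xrightarrow{\ \pi\ }N_i\to0 .
$$
Every periodic family $(N_i,\xi_i)$ arises in this way. For two acyclic
complexes, a periodic family $a_i:N_i\to N'_i$ extends to a chain map if
and only if it is \emph{compatible}, that is,
$a_{i-1}\xi_i=\xi'_ia_i$ for all $i$. The same holds for twisted maps.

We call $X$ \emph{split} if all $\xi_i$ vanish; $F(M)$ is an example. We
call $X$ \emph{short} if some $N_i$ vanishes, so that $X$ is the
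periodic repetition of one short exact sequence. A finite direct sum of
short complexes is \emph{elementary}. Split complexes are elementary. For
a Higgs complex these words refer to the underlying complex only.

\begin{Lemma}\label{lem:short}
  Let $X$ and $X'$ be acyclic complexes.
  \begin{itemize}
  \item[(a)] Let $w\in\Ext^1(X_i,N_{i-1})$ satisfy $w\iota=\xi_i$, and
    let $E$ be the short complex which is the extension $w$ in degrees
    $i-2,i-1,i$. There is a chain map $X\to E$ of the form $(\pi,j,1)$
    in these degrees.
  \item[(b)] A chain map or twisted chain map $X\to X'$ which vanishes
    on the cycles is a sum of three maps, each factoring through a short
    complex.
  \end{itemize}
\end{Lemma}

\begin{proof}
  In (a), $j$ is the middle term of the morphism of extensions expressing
  $w\iota=\xi_i$. In (b), the component in degree $i-2$ has the form
  $\iota\psi\pi$. Together with its translates it is the composite of the
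  map in (a) with $(\iota\psi,0,0):E\to X'$.
\end{proof}

\begin{Lemma}\label{lem:total}
  Let $0\to U\to V\xrightarrow{p}W\to0$ be an exact sequence of complexes
  in which $U$ has zero differential. Then its total complex is
  elementary.
\end{Lemma}

\begin{proof}
  The differential is $D(u,v,w)=(0,\,u-dv,\,pv+dw)$. There is
  $h:W\to V$ of degree one with $d_V=hp$, and then $d_W=ph$ and $hph=0$.
  The automorphism $(u,v,w)\mapsto(u,v+hw,w)$ transforms $D$ into
  $(u,v,w)\mapsto(0,u,pv)$, which defines a sum of three short complexes.
\end{proof}

\section{Triangles and periodic complexes}\label{sec:lifts}

In this section $k$ and $m$ are arbitrary, and $\TS$ is any triangulated
structure on $\Clu$.

\subsection*{The complex of a triangle}
We continue a triangle $(\partial_0,\partial_1,\partial_2)$ by
$\partial_{i+3}=\Sigma\partial_i$ and write
$\partial_i=(d_i,\delta_i):X_i\to X_{i+1}$. Then $(X,d)$ is a complex,
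and
$$
\delta_i\in\Ext^1(X_i,X_{i-2}),\qquad\delta_{i+3}=-\sigma\delta_i .
$$
If the triangle lies in $\TS$ we call $\delta$ an \emph{$\TS$-lift} of
$X$. By rotation, $-\delta$ is then an $\TS$-lift of $X[1]$. A morphism
of triangles $(X,\delta)\to(X',\delta')$ consists of a chain map $a$ and
classes $u_i\in\Ext^1(X_i,X'_{i-3})$ with $u_{i+3}=-\sigma u_i$ and
\begin{equation}\label{eq:morphism}
  \delta'_ia_i-a_{i-2}\delta_i=u_{i+1}d_i-d'_{i-3}u_i .
\end{equation}
If such classes exist we say that $a$ \emph{lifts}.

\begin{Lemma}\label{lem:acyclic}
  A complex which has an $\TS$-lift is acyclic.
\end{Lemma}

\begin{proof}
  Let $\iota:\Ker d_i\to X_i$ be the inclusion, and choose an epimorphism
  $p:V\to\Ker d_i$ with $\delta_i\iota p=0$. Then $\partial_i$
  annihilates $(\iota p,0)$, which therefore factors through
  $\partial_{i-1}$. Hence $\iota p$ factors through $d_{i-1}$.
\end{proof}

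\subsection*{Proof of Proposition \ref{prop:groth}}
Let $m=1$. By the lemma each triangle of $\TS$ satisfies
$[X_0]-[X_1]+[X_2]=[N_0]+[\tau N_0]$ in $\Groth(\Her)$. So
$[X]\mapsto[X]$ defines a homomorphism from the Grothendieck group of
$\TS$ to $\Coker(1+\Phi)$. The lemma also shows that the cone of a
monomorphism of $\Her$ is its cokernel. Together with
$[\Sigma X]=-[X]$ this gives the inverse homomorphism. \qed

\subsection*{The scalar of a triangulated structure}

\begin{Lemma}\label{lem:theta}
  There is a unique $\theta=\theta(\TS)\in k^\times$ with the following
  properties.
  \begin{itemize}
  \item[(a)] If $0\to U\xrightarrow{\iota}V\xrightarrow{\pi}W\to0$ is
    exact with class $e$, then the triangle $(\iota,\pi,(0,\theta e))$
    lies in $\TS$.
  \item[(b)] Each $\TS$-lift $\delta$ satisfies
    $\pi\delta_i\iota=(-1)^i\theta\xi_i$ in $\Ext^1(N_i,N_{i-1})$.
  \end{itemize}
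\end{Lemma}

\begin{proof}
  Complete $\iota$ to a triangle. By Lemma~\ref{lem:acyclic} we may take
  it in the form $(\iota,(\pi,g),(0,h))$. Since $g\iota=0$ we have
  $g=u\pi$, and the automorphism $(1,u)$ of $W$ reduces us to $g=0$. As
  in Section~\ref{sec:def}, $h$ is then determined by the sequence.

  Given a morphism $(a,b,c)$ of short exact sequences, complete $(a,b)$
  to a morphism of triangles. Its third term is necessarily of the form
  $(c,u)$, whence $h'c=ah$. So $e\mapsto h$ is a natural endomorphism of
  the bifunctor $\Ext^1_\Ab$, and as such it is linear. By Serre duality
  it is multiplication by an element $\theta$ of the centre $k^m$ of
  $\Ab$. If $h=0$ the sequence splits, so $\theta$ is a unit.

  We prove (b) first for $i=2$. Take $(\pi,j,1):X\to E$ from
  Lemma~\ref{lem:short}(a), and give $E$ the lift $(0,0,\theta w)$.
  Equation \eqref{eq:morphism} for $i=1$ has a solution with $u_2=0$,
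  because $d'_{-2}$ is an epimorphism. The resulting commutative square
  in degrees $1$ and $2$ extends to a morphism of triangles. Its chain
  map is $(\pi,j,1)$, because $d'_0$ is a monomorphism. Now
  \eqref{eq:morphism} for $i=2$ reads $\theta w-\pi\delta_2=u_3d_2$, and
  composition with $\iota$ gives the claim. For general $i$ apply this to
  $X[i-2]$, where each of $\pi$, $\delta$ and $\xi$ acquires the sign
  $(-1)^i$.

  Finally, comparing (b) for $i$ and $i+3$ shows that $\theta$ commutes
  with $\sigma$. Hence $\theta$ is a scalar.
\end{proof}

Clearly $\theta(\TS_\lambda)=\lambda$, and $\theta(\TS)=1$ if $\TS$ is
admissible.

\begin{Proposition}\label{prop:lifts}
  Every acyclic complex has an $\TS$-lift. Every chain map between
  complexes with given $\TS$-lifts lifts.
\end{Proposition}

\begin{proof}
  Let $X$ be acyclic. Choose $\delta_0$ with
  $\pi\delta_0\iota=\theta\xi_0$ and complete $(d_0,\delta_0)$ to a
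  triangle of $\TS$. Its complex is acyclic and has the same $d_0$ as
  $X$, hence the same cycles and the same classes $\xi_1$ and $\xi_2$. By
  Lemma~\ref{lem:theta}(b) it also has the same $\xi_0$, so it is
  isomorphic to $X$.

  Let $a:X\to X'$ be a chain map and fix $i$. By right exactness of
  $\Ext^1$, the classes $u_{i+1}d_i-d'_{i-3}u_i$ form the kernel of
  $$
  \Ext^1(X_i,X'_{i-2})\to\Ext^1(N_i,N'_{i-1}),\qquad e\mapsto\pi e\iota .
  $$
  By Lemma~\ref{lem:theta}(b) the left side of \eqref{eq:morphism} lies
  in this kernel. We obtain a commutative square in $\Clu$, and hence a
  chain map $a'$ which lifts and agrees with $a$ in degrees $i$ and
  $i+1$. In degree $i+2$ we have $a-a'=\iota\psi\pi$ for some
  $\psi:N_{i+3}\to N'_{i+2}$. If $X$ or $X'$ is short, a suitable choice
  of $i$ forces $\psi=0$, and $a$ lifts. In general $a-a'$ lifts by this
  case and Lemma~\ref{lem:short}(b).
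\end{proof}

\subsection*{The discrepancy}
From now on let $\TS$ and $\TS'$ be triangulated structures with
$\theta(\TS)=\theta(\TS')$. For an acyclic Higgs complex $(X,\ph)$ choose
an $\TS$-lift $\delta$ and an $\TS'$-lift $\delta'$. Since $\ph_{i-2}$
maps $X_{i-2}$ to $X_{i+3m}=\tau X_i$, we can define the
\emph{discrepancy}
$$
\Delta(X)=\Delta(X,\ph)=
\sum_{i\in\ZZ/3\ZZ}\tr\bigl(\ph_{i-2}(\delta'_i-\delta_i)\bigr).
$$
The terms depend only on $i$ modulo $3$ because $-\kappa\gamma=1$.

\begin{Proposition}\label{prop:discrepancy}
  The discrepancy does not depend on the lifts.
  \begin{itemize}
  \item[(a)] It is linear in $\ph$ and additive on direct sums, and
    $\Delta(X[1])=-\Delta(X)$.
  \item[(b)] If $a:X\to Y$ is a chain map and $b:Y\to X$ a twisted chain
    map between acyclic complexes, then $\Delta(X,ba)=\Delta(Y,ab)$.
  \item[(c)] It vanishes if $X$ is elementary.
  \item[(d)] If it vanishes for all $(X,\ph)$, then $\TS=\TS'$.
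  \end{itemize}
\end{Proposition}

\begin{proof}
  Call a family $ud-du$ as in \eqref{eq:morphism} a boundary. For any
  twisted map $b$ in the opposite direction, \eqref{eq:cyclic} gives
  \begin{equation}\label{eq:adjoint}
    \sum_i\tr\bigl(b_{i-2}(ud-du)_i\bigr)=
    \sum_i\tr\bigl((db-bd)_{i-3}\,u_i\bigr).
  \end{equation}
  Hence, under Serre duality, the annihilator of the boundaries is
  exactly the space of twisted chain maps. Two $\TS$-lifts of $X$ differ
  by a boundary, since the identity lifts, and likewise for $\TS'$. So
  $\Delta$ is well defined, and (a) is clear.

  Put $\varepsilon=\delta'-\delta$. By Proposition~\ref{prop:lifts},
  $\varepsilon^Ya-a\varepsilon^X$ is a boundary, and (b) follows from
  \eqref{eq:adjoint} and \eqref{eq:cyclic}. By Lemma~\ref{lem:theta}(a)
  and rotation, a short complex has a common lift for $\TS$ and $\TS'$,
  which gives (c). Under the hypothesis of (d), $\varepsilon$ is a
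  boundary for each acyclic $X$. The two lifts then define isomorphic
  triangles. By Lemma~\ref{lem:acyclic} this applies to every triangle
  of $\TS$ and of $\TS'$.
\end{proof}

\section{Properties of the discrepancy}\label{sec:properties}

\subsection*{A vanishing criterion}
We also write $\ph_i$ for the induced map $N_i\to N_{i+s}$.

\begin{Proposition}\label{prop:criterion}
  Let $(X,\ph)$ be an acyclic Higgs complex. If $\ph_{i-1}\xi_i=0$ for
  one index $i$, then $\Delta(X,\ph)=0$.
\end{Proposition}

\begin{proof}
  After a shift we may assume $i=0$. A bar will denote a shift of the
  index by $s$, so that $\ph_j:N_j\to\bar N_j$ and
  $\ph_{j-1}\xi_j=\bar\xi_j\ph_j$. By Lemma~\ref{lem:short}(b) and
  Proposition~\ref{prop:discrepancy}, $\Delta(X,\ph)$ depends only on
  the maps induced on the cycles. We therefore describe maps by their
  components on the cycles of degrees $0,1,2$. The hypothesis gives
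  $\bar\xi_0\ph_0=0$ and $\ph_2\xi_3=0$. Hence
  $$
  \ph_0=\pi h,\quad\ph_2=g\iota\qquad\text{for some }
  h:N_0\to\bar X_{-1},\quad g:X_2\to\bar N_2 .
  $$

  Suppose first that $\xi_0=0$. Then $\xi_3=0$, and $\bar\xi_1=0$ since
  $3$ divides $s+1$. So $(\ph_0,0,0)$ and $(0,\ph_1,\ph_2)$ are both
  compatible. The second factors through the short complex with cycles
  $(0,N_1,N_2)$ and class $\xi_2$. For the first, note that
  $\pi h\xi_1=\bar\xi_1\ph_1=0$, so $h\xi_1$ comes from
  $\Ext^1(N_1,\bar N_{-1})$. Extending a preimage to $X_1$, we find
  $w\in\Ext^1(X_1,\bar X_{-1})$ with $w\iota=h\xi_1$ and $\pi w=0$. Then
  $(\ph_0,0,0)=(\pi,0,0)(h,\iota,0)$ factors through the short complex
  with cycles $(\bar X_{-1},X_1,0)$ and class $w$. Thus
  $\Delta(X,\ph)=0$ by Proposition~\ref{prop:discrepancy}.

  In general choose $x\in\Ext^1(\bar N_1,\bar X_{-1})$ with
  $\pi x=\bar\xi_1$ and $y\in\Ext^1(X_2,N_1)$ with $y\iota=\xi_2$. Let
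  $Y$ be the acyclic complex with cycles
  $(\bar X_{-1},\,N_1\oplus\bar N_1,\,X_2)$ and classes
  $$
  \eta_0=0,\qquad\eta_1=\begin{pmatrix}h\xi_1&x\end{pmatrix},\qquad
  \eta_2=\begin{pmatrix}y\\ \bar\xi_2g-\ph_1y\end{pmatrix}.
  $$
  Put
  $$
  a=\Bigl(h,\begin{pmatrix}1\\0\end{pmatrix},\iota\Bigr),\qquad
  b=\bigl(\pi,\begin{pmatrix}\ph_1&1\end{pmatrix},g\bigr).
  $$
  We have $h\xi_1=\eta_1a_1$, $a_1\xi_2=\eta_2\iota$ and $\iota\xi_3=0$,
  so $a$ extends to a chain map $X\to Y$. We also have $\bar\xi_0\pi=0$,
  $\pi\eta_1=\bar\xi_1b_1$ and $b_1\eta_2=\bar\xi_2g$, so $b$ extends to
  a twisted chain map $Y\to X$. On the cycles $ba=\ph$. Hence
  $\Delta(X,\ph)=\Delta(Y,ab)$, which is zero by the first case.
\end{proof}

\subsection*{The octahedral axiom}
We use the axiom in Neeman's form \cite[Theorem~1.8]{Neeman}: a
commutative square on the first morphisms of two triangles can be
completed to a morphism of triangles whose mapping cone is again a
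triangle. It enters the proof of Theorem~\ref{thm:unique} only through
the next lemma.

\begin{Lemma}\label{lem:cone}
  Let $a:X\to Y$ be a morphism of acyclic Higgs complexes whose cone $Z$
  is elementary. Then $\Delta(X)=\Delta(Y)$.
\end{Lemma}

\begin{proof}
  Let $j:Y\to Z$ be the inclusion. As a Higgs complex, $\cone(j)$ is
  isomorphic to $X[1]\oplus\cone(1_Y)$, so its discrepancy is
  $-\Delta(X)$. We compute it in a second way.

  Choose an $\TS$-lift $\delta^Y$, and let $\delta^Z$ be a sum of
  $\TS$-lifts of the short summands of $Z$. Lift $j$ to a morphism of
  triangles. By the octahedral axiom we can add to its term in degree $2$
  a morphism $v=(v_0,v_1):Y_2\to Z_2$, with $v\partial_1=0$ and
  $\partial_2v=0$, such that the mapping cone lies in $\TS$.

  We claim that the chain map $(0,0,v_0)$ is null-homotopic. For this we
  may assume that $Z$ is short, and then there are three cases. If
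  $d^Z_2$ is a monomorphism, then $v_0=0$. If $d^Z_1$ is a monomorphism,
  factor $v$ through $\partial^Z_1$. This gives $v_0=d^Z_1h$ with
  $h:Y_2\to Z_1$, and $hd^Y_1=0$ because $v_0d^Y_1=0$. If $d^Z_2=0$,
  factor $v$ through $\partial^Y_2$. This gives $v_0=hd^Y_2$ with
  $h:Y_3\to Z_2$. In the last two cases $h$ is the required homotopy.

  Consequently the cones of $j$ and of $j+(0,0,v_0)$ are isomorphic by a
  triangular matrix with identities on the diagonal. So $\cone(j)$ has a
  triangular $\TS$-lift with diagonal $(-\delta^Y,\delta^Z)$. The same
  holds for $\TS'$. As $\ph$ is diagonal, only the diagonal entries
  contribute to the trace, and
  $\Delta(\cone(j))=\Delta(Z)-\Delta(Y)=-\Delta(Y)$.
\end{proof}

\begin{Proposition}\label{prop:split}
  Let $a$ be a morphism of acyclic Higgs complexes which is an
  epimorphism with split kernel, or a monomorphism with split cokernel.
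  Then the source and the target of $a$ have the same discrepancy.
\end{Proposition}

Here $a$ itself need not split in any degree.

\begin{proof}
  Let $a:Y\to X$ be an epimorphism with split kernel $K$, and let
  $B\subseteq K$ be the Higgs subcomplex of cycles. Both $B$ and $K/B$
  have zero differential. The Higgs complex $M=\cone(K/B\to Y/B)$ is
  quasi-isomorphic to $X$, hence acyclic, and $a$ factors as
  $Y\to M\to X$.

  The cone of $M\to X$ is the total complex of $K/B\to Y/B\to X$. The
  cone of $Y\to M$ has terms $Y_{i+1}\oplus(K/B)_{i+1}\oplus(Y/B)_i$.
  Since $K$ is split, there is a section $r:K/B\to K$ of periodic
  objects. The map $(y,c,z)\mapsto(drc,\,y+rc,\,z)$ is an isomorphism of
  complexes from this cone to the total complex of $B\to Y\to Y/B$. By
  Lemma~\ref{lem:total} both cones are elementary, and
  Lemma~\ref{lem:cone} applies twice.

  The construction of this factorization is valid over any abelian
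  category. Carried out in the opposite category, it factors a
  monomorphism with split cokernel into two morphisms of acyclic Higgs
  complexes with elementary cones.
\end{proof}

\section{Uniqueness of the triangulated structure}\label{sec:unique}

\subsection*{The wild hereditary case}
Let $A$ be wild hereditary. We use the following results of Baer and
Kerner, see \cite{Baer,Kerner}. If $R\neq0$ is a regular module and
$V\neq0$ is a module without preinjective summands, then
\begin{equation}\label{eq:BK}
  \Hom(\tau^nR,V)=0\quad\text{and}\quad\Hom(V,\tau^nR)\neq0
  \qquad\text{for }n\gg0 .
\end{equation}

\begin{Lemma}\label{lem:brick}
  There is a regular module $R_0\neq0$ with the following properties.
  \begin{itemize}
  \item[(a)] $\Hom(\tau^lR_0,R_0)=0$ for all $l>0$.
  \item[(b)] Let $U,V_0\in\Her$ and $c\geq0$ be given, and let $n$ be
    sufficiently large. If $V=V_0$, or $V=\tau^jR_0$ with
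    $-c\leq j\leq n$, then each non-zero morphism $U\to V$ has a non-zero
    composite with some morphism $V\to\tau^{n+1}R_0$.
  \end{itemize}
\end{Lemma}

\begin{proof}
  The quiver of $A$ has an extended Dynkin subquiver, not necessarily
  full, and this defines a tame hereditary factor algebra $B$. Let $R_0$
  be a simple regular $B$-module from a homogeneous tube. Then
  $\End(R_0)=k$, and $R_0$ is regular over $A$ because it has
  self-extensions. By \cite[Lemma~VIII.5.2]{ASS}, $R_0\simeq\tau_BR_0$ is
  a submodule of $\tau R_0$. As $\tau$ is left exact on $\md A$, we get
  inclusions of modules
  \begin{equation}\label{eq:chain}
    R_0\subseteq\tau R_0\subseteq\tau^2R_0\subseteq\cdots .
  \end{equation}
  A non-zero morphism $\tau^lR_0\to R_0$ would give a non-zero, hence
  invertible, endomorphism of $\tau^lR_0$. Then $\tau^lR_0\simeq R_0$,
  against \eqref{eq:BK}. This proves (a).

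  Next we show that a module $V$ without preinjective summands embeds in
  a power of $\tau^nR_0$ for $n\gg0$. (Results of this kind go back to
  Lukas, see \cite{Kerner}.) By \eqref{eq:chain} the common kernel of the
  morphisms $V\to\tau^nR_0$ decreases with $n$. Let $V'$ be its eventual
  value. Then $\Hom(V',\tau^nR_0)$ embeds in
  $$
  \Ext^1(V/V',\tau^nR_0)=\dual\Hom(\tau^{n-1}R_0,V/V').
  $$
  Neither $V'$ nor $V/V'$ has preinjective summands, the latter being a
  submodule of a regular module. So $V'=0$ by \eqref{eq:BK}.

  For (b) choose $q\geq0$ such that $\tau^{-q}U$ and $\tau^{-q}V_0$ are
  modules, and apply $\tau^{-q}$ to all objects. The finitely many cases
  $V=V_0$ and $j<q$ follow from the last paragraph. The cases $j\geq q$
  follow from \eqref{eq:chain}.
\end{proof}

\begin{Proposition}\label{prop:wild}
  If $A$ is wild hereditary, then $\Delta(X,\ph)=0$ for every acyclic
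  Higgs complex.
\end{Proposition}

\begin{proof}
  We shall embed $X$, with split cokernel, in a Higgs complex to which
  Proposition~\ref{prop:criterion} applies. Let $R\in\Ab$ have all its
  components equal to $\tau^nR_0$, where $n$ is still to be chosen.

  Write $X_i$ as the sum of a transjective object $X_i^{\rm t}$ and a
  regular object $X_i^{\rm r}$, and recall that $X_{i+3m}=\tau X_i$.
  There is $i_0$ with $\Hom(X_0,X^{\rm t}_i)=0$ for $i\geq i_0$. By
  \eqref{eq:BK} and Serre duality there is $c\geq0$, \emph{independent of
  $n$}, with $\Ext^1(R,X^{\rm r}_i)=0$ for $i\geq3m(n+c)$. Now choose
  $n>0$ so large that $3mn\geq i_0$, that $\Hom(R,N_0)=0$, and that
  Lemma~\ref{lem:brick}(b) holds for this $c$ and all components $U$ of
  $N_1$ and $V_0$ of $N_0$. We then have the following.
  \begin{itemize}
  \item[$(*)$] Let $V=N_0$, or $V=\sigma^{-l}R$ with
    $m\leq l\leq m(n+c)$. Then $\Hom(R,V)=0$, and $\Ext^1(R,f)\neq0$ for
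    each non-zero $f:N_1\to V$.
  \end{itemize}
  The last assertion is the Serre dual of Lemma~\ref{lem:brick}(b).

  Choose $e\in\Ext^1(R^r,X_0)$ whose components span $\Ext^1(R,X_0)$, and
  let $J$ be least with $Js\geq3m(n+c)$. The map $\ph^J:X_0\to X_{Js}$
  factors through $X_{Js}^{\rm r}$, so $\ph^Je=0$. Define a Higgs object
  $S$ by
  $$
  S_i=\bigoplus_{0\leq j<J,\ js+3q=i}\sigma^qR^r ,
  $$
  where $\ph$ maps the summand $(j,q)$ to the summand $(j+1,q)$ by
  $\kappa^q$, and is zero for $j=J-1$. The classes $\sigma^q(\ph^je)$
  define a periodic family in $\Ext^1(S_i,X_i)$ which commutes with
  $\ph$. Hence they are realized by an exact sequence
  $0\to X\to M\to S\to0$ of Higgs objects. The pushout of
  $F(X)\to F(M)$ along $F(X)\to X$ gives an exact sequence of acyclic
  Higgs complexes
  $$
  0\to X\to X'\to F(S)\to0 ,
  $$
  and $\Delta(X)=\Delta(X')$ by Proposition~\ref{prop:split}.

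  The cycles form exact sequences $0\to N_i\to N'_i\to S_{i-1}\to0$. For
  $i=1$ this is the pushout of $M_0$ along $\pi:X_0\to N_1$. So $N'_1$
  contains an extension $L$ of $R^r$ by $N_1$ with class $\pi e$, and the
  components of $\pi e$ span $\Ext^1(R,N_1)$. Let $V$ be as in $(*)$. The
  restriction $f:N_1\to V$ of a morphism $L\to V$ satisfies $f\pi e=0$,
  hence is zero. Since also $\Hom(R,V)=0$, we get $\Hom(L,V)=0$. The
  summands of $S_{-1}$ are the $\sigma^{-l}R^r$ with $3l=js+1$ and
  $1\leq j<J$, and here $m<l\leq m(n+c)$. It follows that
  $\Hom(L,N'_0)=0$. Thus every morphism $\psi:N'_1\to N'_0$ vanishes on
  $N_1$.

  Since $F(S)$ is split, $\xi'_0$ comes from $\Ext^1(N'_0,N_{-1})$. So
  the class $\ph_{-1}\xi'_0\in\Ext^1(N'_0,\tau N'_1)$ comes from
  $\Ext^1(N'_0,\tau N_1)$, and is annihilated by every $\tau\psi$. By
  Serre duality it is zero. Proposition~\ref{prop:criterion} now gives
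  $\Delta(X')=0$.
\end{proof}

\subsection*{The canonical case}
Now let $\Her=\coh\XX$, so that $\kappa=-1$. Let $p$ be the least common
multiple of the weights and $\vec c$ the canonical element. The functor
$\tau^p$ is the twist by a multiple of $\vec c$. Hence there is an
integer $\ell$ such that, for each Higgs object $M$, the power
$\Psi=\ph^{6mp}$ is a periodic family of maps
$M_i\to M_i(\ell\vec c\,)$. We call $M$ \emph{integral} if it satisfies
an equation
\begin{equation}\label{eq:integral}
  \Psi^n+a_1\Psi^{n-1}+\cdots+a_n=0,\qquad
  a_j\in\Hom(\mathcal O,\mathcal O(j\ell\vec c\,)).
\end{equation}
We call $M$ \emph{torsion} if all $M_i$ have finite length. A Higgs
complex is \emph{bipartite} if it is the direct sum of two Higgs objects
$X^+$ and $X^-$ with $dX^\pm\subseteq X^\mp$.

\begin{Lemma}\label{lem:fitting}
  Each Higgs complex $X$ is the direct sum of an integral one and a
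  torsion one. If $X$ is bipartite, both can be chosen bipartite.
\end{Lemma}

\begin{proof}
  Put $V=X_0\oplus X_1\oplus X_2$. If $\ell=0$, then $\Psi$ lies in the
  finite dimensional algebra $\End(V)$. If $\ell>0$, it lies in the
  graded algebra $\bigoplus_{j\geq0}\Hom(V,V(j\ell\vec c\,))$, which is a
  finite algebra over the commutative ring
  $\bigoplus_{j\geq0}\Hom(\mathcal O,\mathcal O(j\ell\vec c\,))$. In both
  cases $X$ is integral. If $\ell<0$, the image of $\Psi^n$ in $X_i$ has
  finite length for large $n$. So the images stabilize. The kernels
  stabilize because $\Her$ is noetherian. Therefore
  $X=\Ker\Psi^n\oplus\Imag\Psi^n$ for large $n$.
\end{proof}

\begin{Lemma}\label{lem:cover}
  Let $M$ be a Higgs object, and let $w_i\in\Ext^1(M_i,V_i)$ be a
  periodic family. Assume that $M$ is integral, or that all $M_i$ and
  $V_i$ have finite length. Then there is an epimorphism $q:P\to M$ of
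  Higgs objects such that $w_iq_i=0$ and $q_i$ vanishes on the socle of
  $P_i$ for all $i$.
\end{Lemma}

\begin{proof}
  It suffices to find such an epimorphism of periodic objects for which
  each $\ph_iq_i$ factors through $q_{i+s}$. For we may then choose
  factorizations for $i=0,1,2$ and extend them to a twisted map.

  Suppose that \eqref{eq:integral} holds. Choose a periodic epimorphism
  $q':P'\to M$, where the $P'_i$ are sums of line bundles. For $i=0,1,2$
  put
  $$
  P_i=\bigoplus_{0\leq j<6mpn}P'_{i-js},\qquad q_i=(\ph^jq'_{i-js})_j ,
  $$
  and extend periodically. Up to the signs of the components, the formula
  for $q_i$ then holds for all $i$. The $a_j$ act as natural
  transformations, so \eqref{eq:integral} shows that $\ph_iq_i$ factors
  through $q_{i+s}$. If the line bundles have sufficiently negative
  degree, then $\Ext^1(P_i,V_i)=0$. The socle of $P_i$ is zero.

  In the second case let $t$ exceed the Loewy lengths of the middle terms
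  of the extensions $w_i$. In each tube the objects of Loewy length at
  most $t$ form the module category of a Nakayama algebra whose
  indecomposable projectives have length $t$. Let $q_i$ be a projective
  cover in this sense. Projectivity gives $w_iq_i=0$ and the required
  factorization. The socle of $P_i$ is annihilated because $M_i$ has
  Loewy length less than $t$.
\end{proof}

\begin{Proposition}\label{prop:bipartite}
  A bipartite acyclic Higgs complex has discrepancy zero.
\end{Proposition}

\begin{proof}
  By Lemma~\ref{lem:fitting} we may assume that $X=X^+\oplus X^-$ is
  integral or torsion. The cycles decompose as $N^+\oplus N^-$. Extend
  the class of $0\to N^+_{i-1}\to X^+_{i-1}\to N^-_i\to0$ to
  $w_i\in\Ext^1(X^-_i,N^+_{i-1})$, and choose $q:P\to X^-$ as in
  Lemma~\ref{lem:cover}. Let $U_i\subseteq X^+_i\oplus P_{i+1}$ be the
  pullback of $d$ and $q$. Then $Y=U\oplus P$ is a Higgs complex with
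  differential
  $$
  U_i\to P_{i+1},\ (x,y)\mapsto y,\qquad
  P_i\to U_{i+1},\ y\mapsto(dqy,0).
  $$
  The projection $U\to X^+$ and the map $q$ define an epimorphism
  $Y\to X$. Its kernel has terms $\Ker q_{i+1}\oplus\Ker q_i$ and is
  split. Hence $Y$ is acyclic, and $\Delta(X)=\Delta(Y)$ by
  Proposition~\ref{prop:split}.

  Put $L_i=q^{-1}(N^-_i)$. Then $U_{i-1}$ is an extension of $L_i$ by
  $N^+_{i-1}$. Its class is the restriction of $w_iq_i$, hence zero. So
  $Y$ is the sum of the three short complexes given by
  $0\to L_i\to P_i\to N^+_{i+1}\to0$, and $\Delta(Y)=0$.
\end{proof}

\begin{Proposition}\label{prop:twist}
  Each acyclic Higgs complex $(X,d,\ph)$ has the same discrepancy as
  $(\tau X,\tau d,\tau\ph)$.
\end{Proposition}

\begin{proof}
  It suffices to show $\Delta(X(-\vec x))=\Delta(X)$ for each standard
  generator $x$ of the coordinate algebra. For $V\in\Ab$ let $xV$ be the
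  image of $x:V(-\vec x)\to V$. The kernel and the cokernel of this map
  are annihilated by $x$, hence semisimple.

  We may assume that $X$ is integral or torsion. Lemma~\ref{lem:cover},
  with $V_i=0$, gives an epimorphism $Q=F(P)\to X$ of Higgs complexes
  whose kernel $K$ contains the socle of $Q$. Then $x$ has the same
  kernel on $K(-\vec x)$ as on $Q(-\vec x)$. This kernel is of the form
  $F(M)$, hence acyclic. As $K$ is acyclic, so are $xK$ and $K/xK$. The
  latter has semisimple terms and is therefore split. The equality of the
  kernels also gives $xQ/xK\simeq X(-\vec x)$. With $Y=Q/xK$ we obtain
  exact sequences of acyclic Higgs complexes
  \begin{gather*}
    0\to K/xK\to Y\to X\to0,\\
    0\to X(-\vec x)\to Y\to F(P/xP)\to0 .
  \end{gather*}
  By Proposition~\ref{prop:split} we get
  $\Delta(X)=\Delta(Y)=\Delta(X(-\vec x))$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:unique}}
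Let $\TS$ be a triangulated structure and put $\TS'=\TS_\lambda$, where
$\lambda=\theta(\TS)$. By Proposition~\ref{prop:discrepancy}(d) and the
remark following Lemma~\ref{lem:theta}, it remains to show that each
acyclic Higgs complex $X$ has discrepancy zero. For $A$ wild hereditary
this is Proposition~\ref{prop:wild}. So let $\Her=\coh\XX$.

Suppose that $m$ is even. Let $X^+_i$, respectively $X^-_i$, consist of
the components $X_i^j$ with $i+j$ even, respectively odd. These objects
are periodic, because $\sigma$ changes the parity of $j$. They are
exchanged by $d$, and they are preserved by $\ph$ because $s$ is even.
So $X$ is bipartite and Proposition~\ref{prop:bipartite} applies.

Suppose that $m$ is odd, so that the characteristic is not two. Write
$X^\ast=(X,-d,\ph)$. Then $X\oplus X^\ast$ is bipartite, the two parts
being the diagonal and the antidiagonal. Hence
$$
\Delta(X^\ast)=-\Delta(X).
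$$
On the other hand $X[3m]=(\tau X,-\tau d,-\tau\ph)$, since
$\kappa^m=-1$. Its discrepancy is $-\Delta(X)$ by
Proposition~\ref{prop:discrepancy}(a), and it is $-\Delta(X^\ast)$ by
linearity and Proposition~\ref{prop:twist}. Therefore $2\Delta(X)=0$.
\qed

\section{Recognition of cluster categories}\label{sec:recognition}

Let $\Tri$, $T$, $A$ and $m\geq2$ be as in
Theorem~\ref{thm:recognition}. The Calabi-Yau property is needed only as
a bifunctorial isomorphism
$\Tri(X,Y)\simeq\dual\Tri(Y,\Sigma^{m+1}X)$. That $T$ is
$(m+1)$-cluster tilting means that $\add T$ consists of the objects $X$
with $\Tri(T,\Sigma^iX)=0$ for $1\leq i\leq m$. We shall construct a
$k$-linear equivalence $\Clu\to\Tri$ which commutes with the
suspensions. This step is analogous to the treatment of hereditary
triangulated categories by Chen and Ringel~\cite{CR}.

\subsection*{Embedding the module category}
Let $\MM$ be the full subcategory of those $X\in\Tri$ with
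$\Tri(T,\Sigma^iX)=0$ for $i=-1$ and for $1\leq i\leq m-1$.

\begin{Lemma}\label{lem:modules}
  The functor $\Tri(T,-):\MM\to\md A$ is an equivalence. A quasi-inverse
  $G$ has the following properties.
  \begin{itemize}
  \item[(a)] The image of an exact sequence $0\to U\to V\to W\to0$ with
    class $e$ is completed to a triangle by a unique morphism $\eta(e)$.
    This gives a natural isomorphism
    $\eta:\Ext^1(W,U)\to\Tri(GW,\Sigma GU)$.
  \item[(b)] $\Tri(GW,\Sigma^iGU)=0$ for $2\leq i\leq m-1$, and
    $\Tri(GW,\Sigma^2T)=0$.
  \item[(c)] $G\tau\simeq\Sigma^mG$ on the modules without projective
    summands, and $G(\dual A)\simeq\Sigma^{m+1}T$.
  \end{itemize}
\end{Lemma}

\begin{proof}
  For $X\in\MM$ complete a right $\add T$-approximation to a triangle
  $T_1\to T_0\to X\to\Sigma T_1$. The long exact sequence shows that
  $T_1\in\add T$, and that $\Tri(T,-)$ turns the triangle into a
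  projective resolution of length at most one. Conversely, the cone of a
  morphism in $\add T$ which induces a monomorphism of modules lies in
  $\MM$. So the functor is dense. Applying $\Tri(-,\Sigma^iGU)$ and
  $\Tri(-,\Sigma^2T)$ to the triangle shows that it is fully faithful,
  proves (b), and gives a natural isomorphism
  $\Ext^1(W,U)\simeq\Tri(GW,\Sigma GU)$.

  By the Calabi-Yau property,
  $\Tri(T,\Sigma^{m+i}GW)\simeq\dual\Tri(GW,\Sigma^{1-i}T)$. For $i=0$
  this is $\dual\Ext^1(W,A)=\tau W$, naturally in $W$. For $i=1$ it is
  $\dual\Hom(W,A)$, which is zero if $W$ has no projective summand. For
  $i=-1$ and for $2\leq i\leq m-1$ it is zero, by the triangle above and
  the hypotheses on $T$. This proves the first part of (c). The second
  follows from $\Tri(T,\Sigma^{m+1+i}T)\simeq\dual\Tri(T,\Sigma^{-i}T)$.

  In (a) both $U\to V$ and $\tau U\to\tau V$ are injective. The long
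  exact sequence then shows that the cone of $GU\to GV$ lies in $\MM$ and
  corresponds to $W$. As $G$ is fully faithful and $V\to W$ is an
  epimorphism, the connecting morphism is unique and natural in the
  sequence. Taking for the sequence a projective resolution of $W$
  identifies $\eta$ with the isomorphism found above.
\end{proof}

\begin{Lemma}\label{lem:dense}
  Every object of $\Tri$ is a direct sum of objects $\Sigma^jGU$ with
  $j\in\ZZ$ and $U\in\md A$.
\end{Lemma}

\begin{proof}
  Let $\UU$ be the class of such sums. By Lemma~\ref{lem:modules}(c),
  each indecomposable object of $\UU$ has the form $\Sigma^jGU$ with
  $0\leq j<m$, or lies in $\add\Sigma^mT$. Only those with $j=0$ receive
  non-zero morphisms from $T$. Let $f:P\to U$ be a morphism of modules
  with $P$ projective. Factoring $f$ through its image, we see that the
  cone of $Gf$ is an extension of $G\Coker f$ by $\Sigma G\Ker f$. It
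  splits by Lemma~\ref{lem:modules}(b), since $\Ker f$ is projective.

  Thus $\UU$ contains the cone of every morphism from an object of
  $\add\Sigma^jT$ to an object of $\UU$, for any $j$. By
  \cite[Theorem~3.1]{IY} we have
  $\Tri=\add T*\add\Sigma T*\cdots*\add\Sigma^mT$, where $*$ denotes the
  class of extensions. Hence $\UU=\Tri$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:recognition}}
We describe $\Clu$ as in Section~\ref{sec:def}, using $\Her=\Her(A)$.
For $U\in\Her$ and large $n$, the object $\tau^{-n}U$ is a module. By
Lemma~\ref{lem:modules}(c) the objects $\Sigma^{mn}G\tau^{-n}U$ are
naturally identified for large $n$. This defines a fully faithful functor
$G':\Her\to\Tri$ with $G'\tau\simeq\Sigma^mG'$, which agrees with $G$ on
$\Her\cap\md A$. Define
$$
E:\Ab\to\Tri,\qquad EY=\bigoplus_{j=0}^{m-1}\Sigma^jG'Y^j ,
$$
so that $E\sigma\simeq\Sigma E$.

Each exact sequence in $\Her$ is a $\tau$-translate of one in $\md A$.
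Hence the image of an exact sequence in one factor of $\Ab$ has a unique
connecting morphism. This gives natural maps
$\eta:\Ext^1_\Ab(W,U)\to\Tri(EW,\Sigma EU)$, and uniqueness implies
$\eta(\sigma e)=-\Sigma\eta(e)$. Identifying $\Sigma E\sigma^{-1}$ with
$E$, we put
$$
E(f,e)=Ef+\eta(e)\qquad\text{for }(f,e)\in\Clu(X,Y).
$$
A composite $\eta(e')\eta(e)$ is zero. Indeed, if $V\to Y$ is the
epimorphism of the extension $e'$, then $e$ lifts to $\sigma^{-1}V$, and
$\eta(e')$ annihilates $EV\to EY$. So $E$ is a $k$-linear functor
$\Clu\to\Tri$, and it commutes with the suspensions.

It is fully faithful. To check this we may apply powers of $\Sigma$, and
so it suffices to consider $\Clu(W,U[j])$ for $U,W\in\Her\cap\md A$ and
$0\leq j<m$. This space is $\Hom(W,U)$ for $j=0$, it is $\Ext^1(W,U)$
for $j=1$, and otherwise it is zero. Thus Lemma~\ref{lem:modules}
applies. The functor is dense by Lemma~\ref{lem:dense}, because $G$ sends
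each indecomposable preinjective module to a suspension of a summand of
$T$.

The triangles of $\Tri$ now define, through $E$, a triangulated structure
on $\Clu$. By Theorem~\ref{thm:unique} it equals some $\TS_\lambda$.
After multiplying the isomorphism $E\Sigma\simeq\Sigma E$ by a suitable
scalar, $E$ becomes a triangle equivalence from $(\Clu,\TS_1)$ to
$\Tri$. \qed

\end{document}
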